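\documentclass[12pt,oneside,a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.5cm]{geometry}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\rd}{\,\mathrm{d}}
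\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\grp}{\mathrm{G}}
\newcommand{\alg}{\mathfrak{g}}
\newcommand{\eye}{\mathrm{I}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\title[A pathwise proof of noncommutative orbital stability]{A pathwise proof of noncommutative orbital stability of stochastic patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of van Winden's theorems on the orbital stability of stochastically forced patterns in $2$-smooth Banach spaces.
The predicted phase turns out to describe an exact solution of the unperturbed equation, so that noncommutative symmetry requires no separate analysis.
The noise is estimated once, without reference to any phase.
Stability on short and on exponentially long timescales then follows path by path from one deterministic inequality.
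We also correct the numerical prefactor in the long-term estimate for small times.
\end{abstract}

\maketitle

\section{Introduction}
Travelling pulses, rotating waves and similar patterns survive weak random forcing for a very long time, although the noise makes them wander.
This is expressed by \emph{orbital stability}: the solution of the stochastic partial differential equation (SPDE) stays near the orbit of the pattern under the symmetry group.
In Hilbert spaces, stability on exponentially long timescales was obtained in \cite{HH,Mac,GWW}.
Van Winden \cite{vW} extended this to $2$-smooth Banach spaces and noncommutative groups.
For noise of amplitude $\sigma$, he bounds the probability of leaving an $\eps$-neighbourhood of the orbit before time $T$ by a multiple of $T\exp(-c\eps^2\sigma^{-2})$.
On bounded time intervals he also locates the pattern by an explicit \emph{predicted phase}.

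We give a simpler proof of these two results \cite[Theorems 4.8 and 4.9]{vW} under the same hypotheses.
It rests on three observations:
\begin{itemize}
    \item The predicted phase describes an exact solution of the unperturbed equation.
    \item With high probability, the path of the SPDE is an approximate solution of that equation on all short time intervals at once.
    \item Such a path cannot have a first exit time from the neighbourhood of the orbit.
\end{itemize}
The results are restated as Theorems~\ref{thm:short} and~\ref{thm:long}.
No result of \cite{vW} is used to prove them.
Besides textbook semigroup theory we need only the maximal inequality for stochastic convolutions \cite{vNV} on which \cite{vW} also relies.

One detail of the original statement has to be corrected.
The long-term estimate is asserted in \cite{vW} with prefactor $12\,T$ for all $T>0$ and $\sigma\le\eps$.
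This can fail when $T<\frac1{12}$ and $\sigma=\eps$ (Section~\ref{subsec:ou}).
We obtain a prefactor $CT$ in the whole parameter range, and $12\,T$ as soon as $T$ exceeds any fixed $T_0>\frac1{12}$ or $\sigma/\eps$ is small.

\subsection{Orbital stability and symmetry}
Let $\hat u(t)=\Pi(e^{tX})u^*$ be the pattern, where $\Pi$ is the group action and $X$ lies in the Lie algebra.
The neutral part of an initial perturbation $v_0$ is represented by an element $Y=\cP v_0$ of the Lie algebra.
In \cite{vW} the linearized flow on the neutral directions is computed in terms of $LY=[Y,X]$, which leads to the predicted phase $\gamma_t=e^{tX}\exp(e^{tL}Y)$.
Our starting point is the identity
\[
    \gamma_t=e^{Y}e^{tX}.
\]
It shows that $\Pi(\gamma_t)u^*=\Pi(e^Y)\hat u(t)$ is the pattern moved by a \emph{constant} symmetry, and is therefore itself a solution.
We subtract it from the perturbed solution.
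The neutral parts of the two initial values cancel to first order, so we never need to know how the linearized flow acts on them.
This makes the analysis of the center space in \cite[Propositions 3.8--3.10]{vW} unnecessary.

\subsection{Phase tracking}
Stochastic stability proofs usually follow the position of the pattern along the solution.
This has been done with an auxiliary differential equation \cite{KS,HH}, an orthogonality condition \cite{Mac}, or the isochron map \cite{AM,KvW}.
The only earlier proof we know in the present generality is that of \cite{vW}.
It expands the solution in $\sigma$ and estimates the first-order term and the remainder separately, each with its own stopping time and tail bound.
It then repeatedly restarts the SPDE in a random frame, given by a recursively defined adapted phase.

Here there is no expansion and no transformed SPDE, and no phase process is constructed.
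We estimate a single random variable and argue deterministically from then on.
If the distance to the orbit reached $\eps$ for the first time at $t$, we would go back a fixed time $\ell$ and pick any nearby point of the orbit.
Contraction over $[t-\ell,t]$ then shows that the distance at time $t$ is at most $\frac34\eps$.
Since the path is fixed, the chosen point need not be adapted, or even measurable.

Several ingredients are borrowed.
The setting, the predicted phase and the use of contraction over one sufficiently long time step are taken from \cite{vW}; see also \cite{GWW,Mac} for arguments on intervals of fixed length.
Comparison with the unperturbed flow on such intervals is classical in the exit problem \cite{FW}, and subtracting a stochastic convolution to get a random PDE is a standard device \cite{DPZ}.
Saef and Stannat \cite{SS} gave a pathwise stability analysis for travelling waves in reaction-diffusion equations with additive noise.
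Looking back from a first exit time is in the spirit of Razumikhin's method for delay equations (see \cite{Teel}).

\subsection{Outline}
Section~\ref{sec:prelim} fixes notation and derives the tail estimate.
The hypotheses on the pattern are collected in Section~\ref{sec:lin}, and the theorems are stated in Section~\ref{sec:nonlin}.
Section~\ref{sec:examples} gives two brief examples.
The theorems are proved in Section~\ref{sec:proof}, and Appendix~\ref{app:duhamel} verifies a variation of constants formula.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
Throughout, $\cX$ is a real Banach space, $\cL(\cX)$ is the space of bounded operators on $\cX$, and $\bbN=\{0,1,2,\dots\}$.
We write $\norm{\cdot}$ for any norm which is clear from the context.

Let $A$ be a closed operator with domain $\cD(A)$, let $J=[s,s']$, and let $f\in L^1(J;\cX)$.
We say that $y\in C(J;\cX)$ \emph{solves} $y'=Ay+f$ if
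\begin{equation}\label{eq:integrated}
    \int_s^t y\rd r\in\cD(A)
    \quad\text{and}\quad
    y(t)=y(s)+A\int_s^t y\rd r+\int_s^t f\rd r,\qquad t\in J.
\end{equation}
If $A$ generates a $C_0$-semigroup, then by \cite[Proposition 3.1.16]{ABHN} this is equivalent to
\begin{equation}\label{eq:voc}
    y(t)=e^{(t-s)A}y(s)+\int_s^t e^{(t-r)A}f(r)\rd r,\qquad t\in J.
\end{equation}

\subsection{Stochastic integration and tail estimates}
We work on a probability space with a filtration $(\cF_t)_{t\ge0}$ satisfying the usual conditions.
It carries a cylindrical Wiener process $W$ in a separable Hilbert space $\cH$.
Whenever noise is present, $\cX$ is assumed to be $2$-smooth, and integrands take values in the space $\gamma(\cH;\cX)$ of $\gamma$-radonifying operators.
These notions are explained in \cite{vNV}.

Let $(S(t,s))_{0\le s\le t}$ be a uniformly bounded $C_0$-evolution family on $\cX$, and let $\ell>0$.
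For a bounded, progressively measurable integrand $f$ we set
\begin{equation}\label{eq:Z}
    Z_n(t)\coloneqq\int_{n\ell}^t S(t,r)f(r)\rd W(r)\quad(t\ge n\ell),
    \qquad
    \zeta\coloneqq\sup_{n\in\bbN}\,\sup_{t\in J_n}\norm{Z_n(t)},
\end{equation}
where $J_n\coloneqq[n\ell,(n+2)\ell]$.
We use the following maximal inequality \cite[Theorem 4.5]{vNV}.
Each $Z_n$ has a continuous version, and there are constants $p_0>2$ and $C_\ell>0$, depending only on $\cX$, $\ell$ and the bound on $S$, such that
\begin{equation}\label{eq:maximal}
    \bbE\sup_{t\in J_n}\norm{Z_n(t)}^p
    \le(C_\ell\sqrt p)^p\,\bbE\int_{J_n}\norm{f(r)}^p_{\gamma(\cH;\cX)}\rd r,
    \qquad p\ge p_0.
\end{equation}
The usual optimization over $p$ (cf.\ \cite[Lemma 4.3]{vNV}) turns this into a tail bound.

\begin{proposition}\label{prop:tail}
For every $\lambda>0$ there are $C,c>0$ such that
\[
    \bbP[\zeta>\lambda\eps]\le CT\exp(-c\eps^2\sigma^{-2})
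\]
whenever $T>0$, $0<\sigma\le\eps$ and $\norm{f}_{\gamma(\cH;\cX)}\le\sigma\ind_{[0,T]}$.
\end{proposition}
\begin{proof}
Almost every time belongs to at most two of the $J_n$.
Summing \eqref{eq:maximal} over $n$ and applying Markov's inequality, we get, with $K=C_\ell/\lambda$,
\[
    \bbP[\zeta>\lambda\eps]\le2T\bigl(K\sqrt p\,\sigma/\eps\bigr)^p,\qquad p\ge p_0.
\]
Put $q=(eK)^{-2}\eps^2\sigma^{-2}$.
If $q\ge p_0$, the choice $p=q$ gives the bound $2Te^{-q}$.
If $q<p_0$, the choice $p=p_0$ gives at most $2T(K\sqrt{p_0})^{p_0}\le2T(eK\sqrt{p_0})^{p_0}e^{-q}$.
\end{proof}

\section{Symmetry and linear stability}\label{sec:lin}
\subsection{Symmetry}
The unperturbed equation is
\begin{equation}\label{eq:pde}
    u'=Au+F(u),
\end{equation}
with $A$ closed and $F\colon\cX\to\cX$.
In \cite{vW} the nonlinearity is taken to be locally Lipschitz; we only need it to be continuous.
The assumptions below are those of \cite{vW}, with the same numbering.

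\begin{assumption}[Symmetry]\label{ass:sym}
A matrix Lie group $\grp$ acts on $\cX$ by a strongly continuous, uniformly bounded representation $\Pi$.
Each $\Pi(g)$ preserves $\cD(A)$ and commutes there with $A$ and with $F$.
\end{assumption}

Let $\alg$ be the Lie algebra of $\grp$, equipped with any norm.
For $Y\in\alg$, let $\pi(Y)$ be the generator of the $C_0$-group $t\mapsto\Pi(e^{tY})$.

\begin{assumption}[Pattern]\label{ass:pattern}
There are $X\in\alg$ and $u^*\in\cD(A)\cap\bigcap_{Y\in\alg}\cD(\pi(Y))$ for which $\hat u(t)\coloneqq\Pi(e^{tX})u^*$ is a strong solution of \eqref{eq:pde} and, for some constant $C$,
\begin{equation}\label{eq:taylor}
    \norm{\Pi(e^Y)u^*-u^*-\pi(Y)u^*}\le C\norm{Y}^2,\qquad Y\in\alg.
\end{equation}
\end{assumption}

\subsection{Linear stability in the comoving frame}
The next three assumptions concern the behaviour of the equation near $u^*$.

\begin{assumption}[Linearization]\label{ass:lin}
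The Fr\'echet derivative $F'(u^*)$ exists, and the operator $\cL^*\coloneqq A-\pi(X)+F'(u^*)$ on $\cD(A)\cap\cD(\pi(X))$, or its closure, generates a bounded $C_0$-semigroup $S^*$.
\end{assumption}

\begin{assumption}[Decomposition]\label{ass:dec}
There are bounded projections with $P_c^*+P_s^*=\eye$ such that $P_c^*$ has range $\{\pi(Y)u^*:Y\in\alg\}$ and $\norm{S^*(t)P_s^*}$ decays exponentially in $t$.
\end{assumption}

\begin{assumption}[Regularity of $F$]\label{ass:F}
For each $R>0$ there is a constant $C$ such that $\norm{F(u^*+v)-F(u^*)-F'(u^*)v}\le C\norm v^2$ for $\norm v\le R$.
\end{assumption}

As in \cite{vW}, we fix a bounded linear map $\cP\colon\cX\to\alg$ with $P_c^*\phi=\pi(\cP\phi)u^*$ for all $\phi\in\cX$.

\subsection{Return to the stationary frame}
We write $U(t)\coloneqq\Pi(e^{tX})$ and
\begin{gather*}
    S(t,s)\coloneqq U(t)S^*(t-s)U(-s),\qquad B(t)\coloneqq U(t)F'(u^*)U(-t),\\
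    N(t,v)\coloneqq F(\hat u(t)+v)-F(\hat u(t))-B(t)v.
\end{gather*}
Then $S$ is a $C_0$-evolution family.
Since $\cD(A)$ is dense by Assumption~\ref{ass:lin}, $F$ commutes with $\Pi(g)$ on all of $\cX$.
Hence $B(t)=F'(\hat u(t))$ and $N(t,v)=U(t)N(0,U(-t)v)$.
The assumptions therefore provide $M_1,M_2,M_4\ge1$ and $M_3,a>0$ such that
\begin{equation}\label{eq:constants}
\begin{gathered}
    \norm{\Pi(g)}\le M_1,\qquad\norm{S(t,s)}\le M_2,\qquad\norm{S(t,0)P_s^*}\le M_3e^{-at},\\
    \norm{B(t)}\le M_4,\qquad\norm{N(t,v)}\le M_4\norm v^2
\end{gathered}
\end{equation}
for $g\in\grp$, $0\le s\le t$ and $\norm v\le1$.
Any such constants will do, in particular the $M_3$ and $a$ of \cite{vW}.

The following routine fact says that $S$ is the propagator of $A+B(t)$.
It is used implicitly in \cite{vW}, and we prove it in Appendix~\ref{app:duhamel}.

\begin{lemma}\label{lem:duhamel}
Let $J=[s,s']\subset[0,\infty)$, $y\in C(J;\cX)$ and $f\in L^1(J;\cX)$.
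Then $y$ solves $y'=Ay+By+f$ if and only if
\begin{equation}\label{eq:duhamel}
    y(t)=S(t,s)y(s)+\int_s^tS(t,r)f(r)\rd r,\qquad t\in J.
\end{equation}
\end{lemma}

\section{Nonlinear stability}\label{sec:nonlin}
From now on Assumptions~\ref{ass:sym}--\ref{ass:F} are in force.

\subsection{Orbital stability and the predicted phase}
The distance from $\phi\in\cX$ to the orbit of the pattern is
\[
    d(\phi)\coloneqq\inf_{g\in\grp}\norm{\phi-\Pi(g)u^*}.
\]
The function $d$ is continuous, and the set $\{d\le1\}$ is bounded.

With $LY\coloneqq[Y,X]$, the predicted phase of a perturbation $v_0\in\cX$ is defined in \cite{vW} as $\gamma_t(v_0)\coloneqq e^{tX}\exp(e^{tL}\cP v_0)$.
We have $e^{tL}Y=e^{-tX}Ye^{tX}$, because both sides solve $\dot Y_t=[Y_t,X]$ with $Y_0=Y$.
The matrix exponential commutes with conjugation, and so
\begin{equation}\label{eq:phase}
    \gamma_t(v_0)=e^{\cP v_0}e^{tX},\qquad\Pi(\gamma_t(v_0))u^*=\Pi(e^{\cP v_0})\hat u(t).
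\end{equation}

\subsection{Stability in the deterministic setting}
We state the deterministic result for a class of functions which is large enough to contain typical paths of the SPDE.

\begin{definition}\label{def:delta}
Let $\delta\ge0$ and let $J$ be a compact interval.
A function $u\in C(J;\cX)$ is a \emph{$\delta$-solution} on $J$ if there are $z\in C(J;\cX)$ and $h\in L^\infty(J;\cX)$, both of norm at most $\delta$, such that $y=u-z$ solves $y'=Ay+F(u)+h$.
\end{definition}

By \eqref{eq:integrated}, restrictions and time translates of $\delta$-solutions are $\delta$-solutions.
Applying $\Pi(g)$ to \eqref{eq:integrated} shows that $\Pi(g)u$ is an $M_1\delta$-solution if $u$ is a $\delta$-solution.
In particular, $\Pi(g)\hat u$ is a $0$-solution for every $g\in\grp$.

\begin{theorem}[Stability of approximate solutions]\label{thm:det}
For every $\ell>0$ there are $K,\eta>0$ with the following property.
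If $u$ is a $\delta$-solution on $[0,t_1]\subset[0,\ell]$ with $u(0)=u^*+v_0$ and $\norm{v_0}+\delta\le\eta$, then
\[
    \norm{u(t)-\Pi(\gamma_t(v_0))u^*}\le M_3e^{-at}\norm{v_0}+K\bigl(\norm{v_0}^2+\delta\bigr),\qquad t\in[0,t_1].
\]
\end{theorem}

The case $\delta=0$ gives the deterministic result \cite[Theorem 4.5]{vW}.

\subsection{Stochastic perturbations}
For $\sigma>0$ and an $\cF_0$-measurable $v_0$, consider
\begin{equation}\label{eq:spde}
    \mathrm du=[Au+F(u)+\sigma^2H(t,u)]\rd t+\sigma G(t,u)\rd W(t),\qquad u(0)=u^*+v_0.
\end{equation}

\begin{assumption}[Regularity of $G$ and $H$]\label{ass:GH}
The coefficients $G(\omega,t,\phi)\in\gamma(\cH;\cX)$ and $H(\omega,t,\phi)\in\cX$ are progressively measurable for each $\phi\in\cX$.
On bounded subsets of $\cX$ they are bounded and Lipschitz in $\phi$, uniformly in $(\omega,t)$.
\end{assumption}

We use the solution concept of \cite{vW}.
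Thus $u$ is an adapted continuous process, defined up to a stopping time $\tau^*>0$, with $\norm{u(t)}\to\infty$ as $t\uparrow\tau^*$ if $\tau^*<\infty$.
For $t<\tau^*$ it satisfies
\begin{equation}\label{eq:mild}
\begin{aligned}
    u(t)&=S(t,0)u(0)+\int_0^tS(t,r)\bigl[F(u(r))-B(r)u(r)+\sigma^2H(r,u(r))\bigr]\rd r\\
    &\quad+\sigma\int_0^tS(t,r)G(r,u(r))\rd W(r),
\end{aligned}
\end{equation}
where the last integral is defined, as usual, by stopping the integrand.
The two main theorems hold for any such process.

\begin{theorem}[Short-term exponential stability]\label{thm:short}
Let $T>0$ and $\alpha>1$.
There are $c,\eps'>0$ such that, for every $v_0$ and all $0<\sigma\le\eps\le\eps'$,
\begin{multline*}
    \bbP\Bigl[\,\sup_{t\in[0,T\wedge\tau^*)}\bigl(\norm{u(t)-\Pi(\gamma_t(v_0))u^*}-M_3\alpha e^{-at}\eps\bigr)\ge\eps,\ \norm{v_0}\le\alpha\eps\Bigr]\\
    \le6\exp(-c\eps^2\sigma^{-2}).
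\end{multline*}
\end{theorem}

\begin{theorem}[Long-term stability]\label{thm:long}
Let $v_0\equiv0$.
There are $C,c,\eps'>0$ such that, for all $T>0$ and $0<\sigma\le\eps\le\eps'$,
\begin{equation}\label{eq:long}
    \bbP\Bigl[\,\sup_{t\in[0,T\wedge\tau^*)}\inf_{g\in\grp}\norm{u(t)-\Pi(g)u^*}\ge\eps\Bigr]\le CT\exp(-c\eps^2\sigma^{-2}).
\end{equation}
Moreover, for each $T_0>\frac1{12}$ there are $c',\beta>0$ such that the right-hand side may be replaced by $12\,T\exp(-c'\eps^2\sigma^{-2})$ whenever $T\ge T_0$ or $\sigma\le\beta\eps$.
\end{theorem}

\section{Examples}\label{sec:examples}
The first example illustrates \eqref{eq:phase}, and the second explains the form of Theorem~\ref{thm:long}.
Neither is needed for the proofs.

\subsection{Rotating waves in two dimensions}
Let $\grp=\mathrm{SE}(2)$ act on functions on $\bbR^2$ by $\Pi(g)\phi=\phi\circ g^{-1}$, and let $e^{tX}$ be the rotation about the origin by the angle $\omega t$.
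For the rigid motion $g=e^{\cP v_0}$, formula \eqref{eq:phase} reads $\gamma_t=(ge^{tX}g^{-1})g$.
The prediction is thus that the displaced profile $\Pi(g)u^*$ rotates with the same angular velocity about the new center $g(0)$.
The oscillating factor $e^{tL}$ appears when this motion is viewed from a frame which rotates about the old center.

\subsection{An Ornstein--Uhlenbeck process}\label{subsec:ou}
Take $\cX=\cH=\bbR$, the trivial group, $A=-1$, $F=H=0$, $u^*=v_0=0$ and a constant $G\equiv b>0$.
All assumptions hold, and $u(T)$ is a centered Gaussian variable with variance $\frac12\sigma^2b^2(1-e^{-2T})$.
For $\sigma=\eps$, the left-hand side of \eqref{eq:long} is at least $\bbP[\abs{u(T)}\ge\eps]$.
This probability does not depend on $\eps$, and it tends to $1$ as $b\to\infty$.
Given $T<\frac1{12}$, it exceeds $12\,T$ for a suitable $b$.
For that equation, \eqref{eq:long} with $C=12$ fails for every choice of $c,\eps'>0$.

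\section{Proof of nonlinear stability}\label{sec:proof}
\subsection{Deterministic stability}
We first check that $\delta$-solutions follow the linearized flow on bounded time intervals.

\begin{lemma}\label{lem:linear}
For every $\ell>0$ there are $K_1,\eta_1>0$ such that every $\delta$-solution $u$ on $[0,t_1]\subset[0,\ell]$ with $u(0)=u^*+v_0$ and $\norm{v_0}+\delta\le\eta_1$ satisfies
\[
    \norm{u(t)-\hat u(t)-S(t,0)v_0}\le K_1\bigl(\norm{v_0}^2+\delta\bigr),\qquad t\in[0,t_1].
\]
\end{lemma}
\begin{proof}
Let $z,h$ be as in Definition~\ref{def:delta}, and put $v=u-\hat u$ and $m(t)=\max_{r\le t}\norm{v(r)}$.
The function $y=v-z$ solves $y'=Ay+By+N(\cdot,v)+Bz+h$.
By Lemma~\ref{lem:duhamel},
\[
    v(t)-S(t,0)v_0=z(t)-S(t,0)z(0)+\int_0^tS(t,r)\bigl[N(r,v(r))+B(r)z(r)+h(r)\bigr]\rd r.
\]
Set $K_0=1+M_2+\ell M_2(M_4+1)$ and $\eta_1=1/(8K_0^2)$.
As long as $m(t)\le1/(2K_0)$, the bounds \eqref{eq:constants} give
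\begin{equation}\label{eq:boot}
    \norm{v(t)-S(t,0)v_0}\le K_0\bigl(\delta+m(t)^2\bigr).
\end{equation}
For these $t$ it follows that $m(t)\le K_0(\norm{v_0}+\delta)+\frac12m(t)$, that is,
\[
    m(t)\le2K_0(\norm{v_0}+\delta)\le1/(4K_0).
\]
Since $m$ is continuous and $m(0)\le\eta_1$, it never reaches $1/(2K_0)$.
Thus the last two displays hold on all of $[0,t_1]$.
Inserting the second into \eqref{eq:boot} and using $\delta^2\le\delta$ proves the claim with $K_1=9K_0^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
By \eqref{eq:phase}, the function $\tilde u(t)=\Pi(\gamma_t(v_0))u^*$ is a $0$-solution.
By \eqref{eq:taylor}, its initial perturbation is
\[
    \tilde v_0\coloneqq\Pi(e^{\cP v_0})u^*-u^*=P_c^*v_0+\xi,\qquad\norm\xi\le C\norm\cP^2\norm{v_0}^2.
\]
In particular $\norm{\tilde v_0}\le C'\norm{v_0}$ for $\norm{v_0}\le1$, where $C'=\norm{P_c^*}+C\norm\cP^2$.
For small $\eta$, Lemma~\ref{lem:linear} therefore applies to both $u$ and $\tilde u$.
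Subtracting, and using $v_0-\tilde v_0=P_s^*v_0-\xi$, we find
\[
    \norm{u(t)-\tilde u(t)}\le\norm{S(t,0)P_s^*v_0}+M_2\norm\xi+K_1\bigl(\norm{v_0}^2+\norm{\tilde v_0}^2+\delta\bigr).
\]
The first term is at most $M_3e^{-at}\norm{v_0}$, and the others are bounded by a constant multiple of $\norm{v_0}^2+\delta$.
\end{proof}

\subsection{Stochastic stability, short times}
Let $u$ be a solution of \eqref{eq:spde}, and define the stopping time
\[
    \rho\coloneqq\inf\{t\in[0,\tau^*):d(u(t))\ge1\},\qquad\inf\emptyset=\infty.
\]
Since $u$ must leave the bounded set $\{d\le1\}$ before it blows up, $T\wedge\rho<\tau^*$ for every $T>0$.
The next lemma is the only place where the noise is estimated.

\begin{lemma}\label{lem:noise}
Let $\ell,\kappa>0$.
There are $C,c,\eps'>0$ such that the following holds for every $v_0$, all $T>0$ and all $0<\sigma\le\eps\le\eps'$.
Outside an event of probability at most $CT\exp(-c\eps^2\sigma^{-2})$, the path $u$ is a $\kappa\eps$-solution on every compact interval $J\subset[0,T\wedge\rho]$ of length at most $\ell$.
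\end{lemma}
\begin{proof}
Let $b>0$ bound the norms of $G$ and $H$ on $\{d\le1\}$, and set $\eps'=\kappa/(2b)$.
Define $Z_n$ and $\zeta$ by \eqref{eq:Z} with $f=\sigma\ind_{[0,T\wedge\rho)}G(\cdot,u)$.
Proposition~\ref{prop:tail}, applied to $f/b$, shows that $M_4\zeta\le\frac12\kappa\eps$ outside an event of the stated probability.

Almost surely, $Z_0(t)=S(t,n\ell)Z_0(n\ell)+Z_n(t)$ for all $n$ and $t\ge n\ell$.
Hence \eqref{eq:mild} gives, for $n\ell\le t\le T\wedge\rho$,
\[
    u(t)-Z_n(t)=S(t,n\ell)u(n\ell)+\int_{n\ell}^tS(t,r)\bigl[F(u)-Bu+\sigma^2H(\cdot,u)\bigr](r)\rd r.
\]
By Lemma~\ref{lem:duhamel}, the function $y=u-Z_n$ solves
\[
    y'=Ay+F(u)+h,\qquad h\coloneqq\sigma^2H(\cdot,u)-BZ_n,
\]
on $[n\ell,T\wedge\rho]$.
Given $J$, choose $n$ with $J\subset J_n$.
Outside the exceptional event we have $\norm{Z_n}\le\kappa\eps$ on $J$, and $\norm h\le b\eps^2+\frac12\kappa\eps\le\kappa\eps$ almost everywhere on $J$.
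\end{proof}

To adjust prefactors, we note that for any probability $P$ and any $\theta\in(0,1]$,
\begin{equation}\label{eq:theta}
    P\le CTe^{-x}\quad\Longrightarrow\quad P\le P^\theta\le(CT)^\theta e^{-\theta x}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
Take $K,\eta$ from Theorem~\ref{thm:det} with $\ell=T$, and apply Lemma~\ref{lem:noise} with $\kappa=1/(4K)$.
Decrease $\eps'$ so that $(\alpha+\kappa)\eps'\le\eta$, $K\alpha^2\eps'\le\frac14$ and $(M_3\alpha+1)\eps'\le1$.
For a path outside the exceptional event with $\norm{v_0}\le\alpha\eps$, Theorem~\ref{thm:det} gives
\[
    \norm{u(t)-\Pi(\gamma_t(v_0))u^*}\le M_3\alpha e^{-at}\eps+\tfrac12\eps<1,\qquad t\in[0,T\wedge\rho].
\]
This forces $\rho>T$, so the estimate holds on $[0,T]$.
The event in the theorem is therefore contained in the exceptional event.
Now use \eqref{eq:theta} with $\theta$ so small that $(CT)^\theta\le6$.
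\end{proof}

\subsection{Stochastic stability, long times}
The same two ingredients give the long-term result.

\begin{proof}[Proof of Theorem~\ref{thm:long}]
Choose $\ell>0$ with $M_1^2M_3e^{-a\ell}\le\frac14$.
Take $K,\eta$ from Theorem~\ref{thm:det}, and apply Lemma~\ref{lem:noise} with $\kappa=1/(4KM_1^2)$.
Decrease $\eps'$ so that $\eps'<1$, $M_1(1+\kappa)\eps'\le\eta$ and $KM_1^3\eps'\le\frac14$.
None of these choices depends on $T$.

Fix a path outside the exceptional event, and suppose that there is a first time $t\in(0,T\wedge\rho]$ with $d(u(t))=\eps$.
Let $s=\max\{t-\ell,0\}$.
Since $d(u(s))<\eps$, we can pick $g\in\grp$ with $\norm{u(s)-\Pi(g)u^*}\le\eps$; if $s=0$ we pick the identity.
Then $w=\Pi(g^{-1})u(s+\cdot)$ is an $M_1\kappa\eps$-solution on $[0,t-s]$, and $w_0=w(0)-u^*$ has norm at most $M_1\eps$.
Applying Theorem~\ref{thm:det} to $w$ and acting with $\Pi(g)$, we obtain
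\begin{equation}\label{eq:lookback}
\begin{aligned}
    \norm{u(t)-\Pi(g\gamma_{t-s}(w_0))u^*}
    &\le M_1M_3e^{-a(t-s)}\norm{w_0}+KM_1^3\eps^2+KM_1^2\kappa\eps\\
    &\le\tfrac14\eps+\tfrac14\eps+\tfrac14\eps.
\end{aligned}
\end{equation}
For the first term we used that either $t-s=\ell$ or $w_0=0$.
This contradicts $d(u(t))=\eps$.
Hence the maximum of $d(u)$ over $[0,T\wedge\rho]$ is less than $\eps$.
In particular $\rho>T$, and \eqref{eq:long} follows.

For the last assertion, choose $\theta\in(0,\frac12]$ with $(CT_0)^\theta\le12\,T_0$, which is possible because $12\,T_0>1$.
Put $c'=\theta c$.
If $T\ge T_0$, then $(CT)^\theta\le12\,T$, and \eqref{eq:theta} gives the claim.
If $\sigma\le\beta\eps$, where $\beta$ is so small that $C\exp(-\frac12c\beta^{-2})\le12$, the claim follows directly from \eqref{eq:long}.
\end{proof}

\begin{remark}
The recursive phase of \cite{vW} can be recovered afterwards.
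Let $g_0$ be the identity and $g_{n+1}=g_n\gamma_\ell\bigl(\Pi(g_n^{-1})u(n\ell)-u^*\bigr)$.
Outside the same exceptional event, the computation \eqref{eq:lookback} with $s=n\ell$, $t=s+\ell$ and $g=g_n$ shows inductively that $\norm{u(n\ell)-\Pi(g_n)u^*}\le\eps$ whenever $n\ell\le T$.
\end{remark}

\appendix
\section{Variation of constants}\label{app:duhamel}
\begin{proof}[Proof of Lemma~\ref{lem:duhamel}]
Let $A_X$ be the closure of $A-\pi(X)$ on $\cD\coloneqq\cD(A)\cap\cD(\pi(X))$.
It differs from the generator of $S^*$ by the bounded operator $F'(u^*)$, so it generates a $C_0$-semigroup \cite[Theorem III.1.3]{EN}.
The group $U$ commutes with $A$ and $\pi(X)$, and hence with $A_X$.
Thus $E(t)=U(t)e^{tA_X}$ is a $C_0$-semigroup, and by the product rule its generator agrees with $A$ on $\cD$.

To see that this generator equals $A$, we check that $\cD$ is a core for both operators.
The operators $R_n=n(n-\pi(X))^{-1}=\int_0^\infty ne^{-nt}U(t)\rd t$, $n\ge1$, commute with $A$, $A_X$ and $E$, and tend strongly to $\eye$.
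They map $\cD(A)$ into $\cD$, so $\cD$ is a core for $A$.
On $\cD$ we have $AR_1=R_1A_X+\pi(X)R_1$, where $\pi(X)R_1$ is bounded.
As $A$ is closed, it follows that $R_1\cD(A_X)\subset\cD$.
The subspace $R_1\cD(A_X)$ is dense and invariant under $E$, so it is a core for the generator of $E$ \cite[Proposition II.1.7]{EN}.
Hence $e^{tA}=U(t)e^{tA_X}$.

Now put $\bar y(t)=U(-t)y(t)$ and $\bar f(t)=U(-t)f(t)$.
Write the equation $y'=Ay+(By+f)$ in the form \eqref{eq:voc}, and multiply both it and \eqref{eq:duhamel} by $U(-t)$.
The results are the formulas \eqref{eq:voc} for
\[
    \bar y'=A_X\bar y+\bigl(F'(u^*)\bar y+\bar f\,\bigr)
    \qquad\text{and}\qquad
    \bar y'=\bigl(A_X+F'(u^*)\bigr)\bar y+\bar f,
\]
respectively.
These two equations have the same integrated form \eqref{eq:integrated}.
\end{proof}

\end{document}
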